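\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Jiang--Liu Criteria]{A Short Proof of the Jiang--Liu Criteria on Cuspidality of Global Arthur Packets}
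\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F70, 22E55; Secondary 11F30}
\keywords{Global Arthur Packets, Cusp Forms on Symplectic Groups, Fourier Coefficients, Real Gradings}

\begin{abstract}
Jiang and Liu proved that, over a totally imaginary number field, a global Arthur packet of $\Sp_{2n}$ has no cuspidal member if $2n+1>(\sum a_i)^2$, where its parameter is $\boxplus_i(\tau_i,b_i)$ with $\tau_i$ cuspidal on $\GL_{a_i}$. We give a short proof of this theorem and of its refinements, using only textbook facts. The Fourier coefficient needed for the proof is found by maximizing a Euclidean norm on a compact set, and its Jordan type is bounded by reduction modulo one prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Sp_{2n}$, $n\geq1$, be the symplectic group over a number field $F$ with adele ring $\BA$. Arthur (\cite{Ar13}) divides the discrete spectrum of $G(\BA)$ among global packets $\wt{\Pi}_\psi(G)$, indexed by parameters
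\begin{equation}\label{ap}
\psi=(\tau_1,b_1)\boxplus\cdots\boxplus(\tau_r,b_r),\qquad \sum_{i=1}^r a_ib_i=2n+1,
\end{equation}
in which $\tau_i$ is a self-dual cuspidal representation of $\GL_{a_i}(\BA)$. Whether a packet has a cuspidal member depends on the arithmetic of $F$. Over $\mathbb{Q}$, the lifts of Ikeda (\cite{Ik01}) give cuspidal members with $(a_1,a_2)=(2,1)$ for every even $n$. By contrast, the main theorem of Jiang and Liu in \cite{JL16b} (Theorems 4.1 and 4.2 there) says that when $F$ is {\sl totally imaginary}, a cuspidal member can exist only if
\begin{equation}\label{mainineq}
2n+1\leq a^2,\qquad\text{where } a=a_1+\cdots+a_r.
\end{equation}
They also give two finer criteria which involve the $b_i$ (\cite[Theorems 4.3 and 4.4]{JL16b}). The second of these assumes the upper bound conjecture of Jiang, which they later proved in \cite{JL21}. The purpose of this paper is to prove all of these criteria directly.

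As in \cite{JL16b}, the inequality \eqref{mainineq} comes from counting the Jordan blocks of a nilpotent element $f$ that carries a nonzero Fourier coefficient of a cuspidal member. The count takes one line, and all the work lies in finding an $f$ with two properties:
\begin{enumerate}
\item[(I)] its Jordan blocks have even sizes, each size occurring at most four times;
\item[(II)] its Jordan blocks have size at most $a$.
\end{enumerate}
In \cite{JL16b}, Property (I) is imported from \cite[Theorem 5.3]{JL15}, which builds on the stage-by-stage construction of a maximal orbit by Ginzburg, Rallis and Soudry (\cite{GRS03}). Gomez, Gourevitch and Sahi (\cite[Section 8]{GGS21}) later showed, for any reductive group, that the maximal orbits of a cuspidal representation are $F$-distinguished, and this also gives (I). Their proof uses root exchange and a theory of quasi-Whittaker coefficients. Property (II) is imported from \cite{JL16a}, where it is proved by iterating Fourier--Jacobi modules. The sharper bound of \cite{JL21} uses the classification of the unramified unitary dual (\cite{MT11}) and a theorem of Okada on wave-front sets. For recent local versions of that bound, see \cite{AC26} and \cite{AIMV26}.

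None of these results or tools is used here. The saving comes from the fact that we need only one $f$, and need not know that its orbit is maximal. To get (I), we consider all {\sl real} gradings of the symplectic space for which a given cusp form has a nonzero constant term along the part of the Lie algebra of degree $>2$. By cuspidality they form a compact set, up to conjugacy. We take one of largest norm and expand the constant term once. Any $f$ that appears has anisotropic multiplicity spaces, since otherwise the grading could be moved in two opposite directions, one of which increases the norm (Theorem \ref{cusp}). To get (II), we choose a finite place {\sl after} $f$. The spherical vector at that place produces a character of the first congruence subgroup, and this forces the reduction of $f$ to lower a flag with $a$ steps (Proposition \ref{red} and Lemma \ref{flags}). The main theorem is then Theorem \ref{main}. Varying the flag gives the two finer criteria, with no conjecture assumed (Theorem \ref{refined}).

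Several ideas are borrowed. The overall plan, including the appeal to the Hasse--Minkowski theorem, is that of Jiang and Liu. Moving a grading in a direction that centralizes $f$ is the deformation of \cite{GGS17} and \cite{GGS21}. The choice of an extremal grading is in the spirit of Kempf (\cite{K78}) and of Moy and Prasad (\cite{MP94}). We have not seen it applied to constant terms of cusp forms, and it is the main contribution of this paper. Passing from a Whittaker functional to a character of a congruence subgroup is the easy half of the method of Rodier (\cite{R75}) and of M{\oe}glin and Waldspurger (\cite{MW87}). In Lemma \ref{flags}, the choice of places follows \cite{JL16a}, and the regrouping of exponents is the one in \cite{MT11}, except that we let it vary.

Section 2 fixes notation and lists the standard facts that are used without proof.

\section{Gradings, Fourier Coefficients and Arthur Parameters}

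\subsection{Fourier coefficients attached to real gradings}
Write $G=\Sp(V)$, where $V$ has the standard symplectic basis $\xi_1,\dots,\xi_n,\xi_{-n},\dots,\xi_{-1}$ over $F$, and let $\Fg\subset\End(V)$ be its Lie algebra. Fix a nontrivial character $\psi_F$ of $F\bs\BA$. For a unipotent $F$-subgroup $U$ and an automorphic form $\varphi$, put $[U]=U(F)\bs U(\BA)$ and
$$
\varphi_U(g)=\int_{[U]}\varphi(ug)\,du .
$$
We use {\sl integration in stages} in the following form. Let $U'$ be a normal $F$-subgroup of $U$, and let $\vartheta$ be a character of $U(\BA)$ trivial on $U(F)U'(\BA)$. If $\int_{[U]}\varphi(ug)\vartheta(u)^{-1}du\neq0$ for some $g$, then $\varphi_{U'}\neq0$.

A {\sl grading} $h$ is a decomposition $V=\bigoplus_{s\in\BR}V^h_s$ into $F$-subspaces such that $V_s^h\perp V_{s'}^h$ unless $s+s'=0$. Equivalently, it is given by a symplectic basis and a vector $(h_1,\dots,h_n)\in\BR^n$, the basis vectors of index $\pm i$ having degree $\pm h_i$. Its norm is defined by
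$$
|h|^2=\sum_i h_i^2=\frac12\sum_s s^2\dim V^h_s.
$$
We identify $\BR^n$ with the set of gradings given by the standard basis. Every grading is $G(F)$-conjugate to a {\sl dominant} one, that is, to an $h\in\BR^n$ with $h_1\geq\dots\geq h_n\geq0$. Two gradings $h,z$ {\sl commute} if $V$ is the sum of the spaces $V_s^h\cap V^z_{s'}$. They are then given by a common symplectic basis, so the grading $h+\varepsilon z$ is defined for all $\varepsilon\in\BR$.

A grading $h$ induces gradings of $\End(V)$ and of $\Fg=\bigoplus_s\Fg^h_s$, and endomorphisms of nonzero degree have trace zero. If $h\in\BR^n$, the root space of a root $\alpha$ has degree $\alpha(h)$. Let $N_h$ and $N_h^+$ be the unipotent $F$-subgroups with Lie algebras $\Fg^h_{\geq2}$ and $\Fg^h_{>2}$. Then $N_h/N_h^+$ is the vector group $\Fg^h_2$, which is dual to $\Fg^h_{-2}$ under the trace form. Hence the characters of $[N_h/N_h^+]$ are
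$$
\psi_f(u)=\psi_F\bigl(\tr(f(u-1))\bigr),\qquad f\in\Fg^h_{-2},
$$
and the Fourier coefficients of $\varphi_{N_h^+}$ along this compact abelian group are
$$
\CF_{h,f}(\varphi)(g)=\int_{[N_h]}\varphi(ug)\psi_f(u)^{-1}\,du .
$$
If $h'\in\BR^n$ is close enough to $h\in\BR^n$, then all strict inequalities $\alpha(h)>2$ and $\alpha(h)<2$ persist for $h'$, so that
\begin{equation}\label{near}
N_h^+\subset N_{h'}^+\subset N_h.
\end{equation}
Each of these groups is normal in the next, because $N_h/N_h^+$ is abelian. The same holds in any other symplectic basis.

\subsection{Nilpotent elements}\label{nil}
By an $\Fsl_2$-triple we mean a triple $(e,x,f)$ in $\Fg$, possibly zero, with $[x,e]=2e$, $[x,f]=-2f$ and $[e,f]=x$.

\begin{thm}[Jacobson--Morozov; Ch.~VIII, \S11, no.~2, \cite{B05}]\label{JM}
Every nilpotent $f\in\Fg$ belongs to an $\Fsl_2$-triple $(e,x,f)$. Any $x\in[\Fg,f]$ with $[x,f]=-2f$ can serve as the middle element.
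\end{thm}

The eigenspaces of $x$ form a grading with integer degrees, again denoted by $x$. Under the triple, $V$ is an orthogonal sum
\begin{equation}\label{iso}
V=\bigoplus_{d\geq1}M_d\otimes S_d,
\end{equation}
where $S_d$ is the irreducible module of dimension $d$. Thus $f$ has $\dim M_d$ Jordan blocks of size $d$. The form on $M_d\otimes S_d$ is the product of the invariant form on $S_d$ and a non-degenerate form on the {\sl multiplicity space} $M_d$. The latter form is alternating for odd $d$ and symmetric for even $d$.

\subsection{Arthur parameters and unramified components}\label{unr}
For a finite place $v$, let $\CO$, $\varpi$ and $\BF_q$ be the ring of integers, a uniformizer and the residue field of $F_v$. For an irreducible unramified representation $\sigma$ of $G(F_v)$ or $\GL_d(F_v)$, let $\Sat(\sigma)$ be the multiset of eigenvalues of its Satake parameter in $\SO_{2n+1}(\BC)$ or $\GL_d(\BC)$. Unions of multisets are written as sums. For $\lambda\in\BC^\times$, define the {\sl segment}
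$$
\Delta(\lambda,b)=\{\lambda q^{(b-1)/2},\lambda q^{(b-3)/2},\dots,\lambda q^{-(b-1)/2}\}.
$$

From \cite[Chapter 1]{Ar13} we need only two basic properties of a parameter \eqref{ap} and its packet. First, $b_i$ is odd whenever $a_i$ is odd. As $\sum a_ib_i$ is odd, it follows that an odd number of the $a_i$ are odd. In particular, $a=\sum a_i$ {\sl is odd}. Second, every $\pi\in\wt{\Pi}_\psi(G)$ satisfies
\begin{equation}\label{sat}
\Sat(\pi_v)=\sum_{i=1}^r\ \sum_{\lambda\in\Sat(\tau_{i,v})}\Delta(\lambda,b_i)
\end{equation}
for almost all $v$. The lengths of these $a$ segments form the partition $\ul{p}_\psi=[b_1^{a_1}\cdots b_r^{a_r}]$ of $2n+1$.

A {\sl standard flag} is a chain $0=W_0\subset W_1\subset\dots\subset W_{2m+1}=V$ of subspaces, each spanned by an initial part of the standard basis, with $W_i^\perp=W_{2m+1-i}$. Its {\sl steps} are the $2m+1$ numbers $\dim W_i/W_{i-1}$. They have the form
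$$
d_1,\dots,d_m,\ c-1,\ d_m,\dots,d_1
$$
with $c$ odd, and we allow $c=1$. The stabilizer $P$ of the flag has Levi subgroup $\prod_i\GL_{d_i}\times\Sp_{c-1}$. If
\begin{equation}\label{degps}
\Sat(\sigma)=\Delta(1,c)+\sum_{i=1}^m\bigl(\Delta(\lambda_i,d_i)+\Delta(\lambda_i^{-1},d_i)\bigr),
\end{equation}
then $\sigma$ is a subquotient of the normalized induced representation $\Ind_{P(F_v)}^{G(F_v)}\chi$, where $\chi$ is the unramified character $\prod_i\lambda_i^{\mathrm{val}(\det g_i)}$ of the Levi subgroup. Indeed, by induction in stages, this induced representation embeds in a principal series with parameter \eqref{degps} and contains its spherical vector.

\section{On Fourier Coefficients for General Number Fields}

Throughout this section, $F$ is an arbitrary number field.

\subsection{A grading of largest norm}
The next statement is a weak form of the results of \cite{GRS03}, \cite{JL15} and \cite{GGS21} on maximal orbits.

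\begin{thm}\label{cusp}
Let $\varphi$ be a nonzero cusp form on $G(\BA)$. There is an $\Fsl_2$-triple $(e,h,f)$ in $\Fg$, with $h$ diagonal, such that $\CF_{h,f}(\varphi)\neq0$ and all the multiplicity spaces $M_d$ are anisotropic. In particular, $M_d=0$ for odd $d$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of gradings $h$ with $\varphi_{N_h^+}\neq0$. It contains $0$, and it is stable under $G(F)$.

{\bf Step 1:} {\sl $\Sigma$ has an element of largest norm.}
It suffices to show that the dominant elements of $\Sigma$ form a compact set. If $h\in\BR^n$ is a limit of elements $h'\in\Sigma\cap\BR^n$, then $h\in\Sigma$ by the first inclusion in \eqref{near} and integration in stages. So the set is closed. Suppose that $h$ is dominant and $\alpha(h)>2$ for a simple root $\alpha$. Then the unipotent radical of the maximal parabolic subgroup attached to $\alpha$ is a normal subgroup of $N_h^+$, and $h\notin\Sigma$ because $\varphi$ is cuspidal. So the set is bounded.

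Fix a dominant $h\in\Sigma$ of largest norm. Since $\varphi_{N_h^+}\neq0$, there is an $f\in\Fg^h_{-2}$ with $\CF_{h,f}(\varphi)\neq0$.

{\bf Step 2:} {\sl If a grading $z$ commutes with $h$ and $f\in\Fg^z_0$, then $z=0$.}
Let $h'=h\pm\varepsilon z$ with $\varepsilon>0$ small. By \eqref{near}, $N_{h'}^+$ is a normal subgroup of $N_h$. The element $f$ still has degree $-2$ for $h'$, so $\psi_f$ is trivial on $N_{h'}^+(\BA)$. Integration in stages gives $h'\in\Sigma$, for both signs. Hence
$$
2|h|^2\geq|h+\varepsilon z|^2+|h-\varepsilon z|^2=2|h|^2+2\varepsilon^2|z|^2,
$$
and $z=0$.

{\bf Step 3:} {\sl Two applications of Step 2.}
The element $f$ lowers degrees, so it is nilpotent and belongs to a triple $(e',x',f)$. Let $x$ be the component of $x'$ in $\Fg^h_0$. Taking homogeneous components in $[e',f]=x'$ and $[x',f]=-2f$ gives $x\in[\Fg,f]$ and $[x,f]=-2f$. By Theorem \ref{JM}, there is a triple $(e,x,f)$. Since $x$ preserves each $V^h_s$, the gradings $x$ and $h$ commute, and $f$ has degree $0$ for $h-x$. By Step 2, $h=x$.

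Suppose that some $M_d$ has a nonzero isotropic vector $y$, and complete it to a hyperbolic pair $y,y'$. Define a grading $z$ by giving degree $1$ to $y\otimes S_d$, degree $-1$ to $y'\otimes S_d$, and degree $0$ to the orthogonal complement of their sum. These three spaces are stable under the triple. Thus $z$ commutes with $h$ and $f\in\Fg_0^z$, which contradicts Step 2.
\end{proof}

\subsection{Reduction modulo a prime}
Let $\pi$ be an irreducible cuspidal automorphic representation of $G(\BA)$. Fix a nonzero $\varphi\in\pi$ and a triple $(e,h,f)$ as in Theorem \ref{cusp}. A bar denotes reduction modulo $\varpi$, with respect to the standard basis.

\begin{prop}\label{red}
The following holds for almost all finite places $v$. Suppose that $\pi_v$ is a subquotient of $\Ind_{P(F_v)}^{G(F_v)}\chi$, where $P$ is the stabilizer of a standard flag $(W_i)$ and $\chi$ is an unramified character. Then there is a nilpotent endomorphism $x$ of $\BF_q^{2n}$, of the same Jordan type as $f$, with $x\ol{W}_i\subset\ol{W}_{i-1}$ for all $i$.
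\end{prop}

\begin{proof}
Choose $g\in G(\BA)$ with $\CF_{h,f}(\varphi)(g)\neq0$, and write $K=G(\CO)$. For almost all $v$:
\begin{itemize}
\item $\varphi$ is fixed by $K$, and $g_v\in K$;
\item $q$ is odd, and $\psi_{F,v}$ is trivial on $\CO$ but not on $\varpi^{-1}\CO$;
\item $f$ is integral at $v$, and its powers keep their ranks modulo $\varpi$, so that $\ol{f}$ has the same Jordan type as $f$.
\end{itemize}
Fix such a $v$. We may take $g_v=1$. The $G(F_v)$-span of $\varphi$ is a copy of $\pi_v$. On it, the functional $\ell(w)=\CF_{h,f}(w)(g)$ satisfies $\ell(\varphi)\neq0$ and $\ell(uw)=\psi_f(u)\ell(w)$ for $u\in N_h(F_v)$.

Let $K_1$ be the kernel of $K\to G(\BF_q)$, and put
$$
\theta(\kappa)=\psi_{F,v}\bigl(\varpi^{-2}\tr(f(\kappa-1))\bigr),\qquad \kappa\in K_1.
$$
This is a character of $K_1$, because $\kappa\mapsto\kappa-1$ is additive modulo $\varpi^2$.

We first show that $\theta$ occurs in $\pi_v$. Only even $d$ appear in \eqref{iso}, so the degrees of $h$ are odd on $V$ and even on $\Fg$. Hence $\Fg^h_{\geq2}=\Fg^h_{>0}$, and we have the Iwahori factorization
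$$
K_1=(K_1\cap N_h)(K_1\cap Q),
$$
where $Q$ is the parabolic subgroup with Lie algebra $\Fg^h_{\leq0}$. Let $t\in G(F_v)$ act on $V_s^h$ by $\varpi^s$. For $u\in K_1\cap N_h$ we have $\psi_f(t^{-1}ut)=\theta(u)$, since $tft^{-1}=\varpi^{-2}f$. An element $p\in K_1\cap Q$ has components only in degrees $\leq0$, so $t^{-1}pt\in K$ and $\theta(p)=1$. Therefore
$$
\ell(t^{-1}\kappa t\varphi)=\theta(\kappa)\ell(\varphi)\qquad\text{for all }\kappa=up\in K_1.
$$
The vector $w=\int_{K_1}\theta(\kappa)^{-1}\kappa t\varphi\,d\kappa$ transforms under $K_1$ by $\theta$. It is nonzero, since $\ell(t^{-1}w)=\mathrm{vol}(K_1)\ell(\varphi)$.

As $K_1$ is compact, $\theta$ also occurs in the induced representation. Let $\Phi$ be a nonzero function in that space which transforms on the right by $\theta$. Since $G(F_v)=P(F_v)K$, there is a $\gamma\in K$ with $\Phi(\gamma)\neq0$. For $p\in K_1\cap P$ we have
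$$
\Phi(\gamma)=\Phi(p\gamma)=\theta(\gamma^{-1}p\gamma)\Phi(\gamma),
$$
so $\theta(\gamma^{-1}p\gamma)=1$. As $p$ varies, the reduction of $\varpi^{-1}(p-1)$ runs through the Lie algebra $\Fp(\BF_q)$ of $P$. Also, $\psi_{F,v}(\varpi^{-1}\,\cdot\,)$ is a nontrivial character of $\BF_q$. It follows that $x=\ol{\gamma f\gamma^{-1}}$ is orthogonal to $\Fp(\BF_q)$ under the trace form. For odd $q$, the root space decomposition shows that the orthogonal complement of $\Fp(\BF_q)$ in $\mathfrak{sp}_{2n}(\BF_q)$ is the Lie algebra of the unipotent radical of $P$. Hence $x\ol{W}_i\subset\ol{W}_{i-1}$.
\end{proof}

\subsection{Flags attached to an Arthur parameter}
For each odd $a_i$, mark one of the $a_i$ copies of $b_i$ in $\ul{p}_\psi$. Let $c_1\geq\dots\geq c_l$ be the marked parts. By Section \ref{unr}, they are odd, and so is $l$. Given an odd $j\leq l$, arrange the marked parts other than $c_j$ in consecutive pairs:
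\begin{equation}\label{pairs}
(c_1,c_2),\dots,(c_{j-2},c_{j-1}),\ (c_{j+1},c_{j+2}),\dots,(c_{l-1},c_l).
\end{equation}

\begin{lem}\label{flags}
Let $\pi\in\wt{\Pi}_\psi(G)$, and let $j\leq l$ be odd. For infinitely many $v$, the representation $\pi_v$ is a subquotient of $\Ind_{P(F_v)}^{G(F_v)}\chi$, where $\chi$ is an unramified character and $P$ is the stabilizer of a standard flag with $a$ steps. Up to order, the steps are obtained from the parts of $\ul{p}_\psi$ by replacing $c_j$ with $c_j-1$, and both members of each pair in \eqref{pairs} with their average.
\end{lem}

\begin{proof}
The central characters of the $\tau_i$ have order at most two. Infinitely many places split completely in the extension that they define. Take such a place $v$ at which \eqref{sat} holds. Each $\Sat(\tau_{i,v})$ is stable under inversion and has product $1$. It therefore consists of pairs $\{\lambda,\lambda^{-1}\}$, together with a single $1$ if $a_i$ is odd. So \eqref{sat} is a sum of pairs $\Delta(\lambda,b_i)+\Delta(\lambda^{-1},b_i)$ and of the segments $\Delta(1,c_1),\dots,\Delta(1,c_l)$. For odd $c$ and $c'$ we have
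$$
\Delta(1,c)+\Delta(1,c')=\Delta\bigl(\lambda,\tfrac{c+c'}2\bigr)+\Delta\bigl(\lambda^{-1},\tfrac{c+c'}2\bigr),\qquad\lambda=q^{(c-c')/4},
$$
because the exponents of $q$ on the right are the integers from $-\frac{c'-1}2$ to $\frac{c-1}2$ and their negatives. Applying this identity to each pair in \eqref{pairs} puts $\Sat(\pi_v)$ in the form \eqref{degps}, with $c=c_j$ and $2m+1=a$.
\end{proof}

\section{On Cuspidal Members over Totally Imaginary Fields}

\subsection{The main criterion}
To $\ul{a}=(a_1,\dots,a_r)$, Jiang and Liu attach the integer $N_{\ul{a}}$, equal to $a^2+2a$ for even $a$ and to $a^2-1$ for odd $a$. We saw in Section \ref{unr} that only the second case arises from an Arthur parameter of $\Sp_{2n}$.

\begin{thm}[Theorems 4.1 and 4.2, \cite{JL16b}]\label{main}
Let $F$ be totally imaginary, and let $\psi$ be a global Arthur parameter of $\Sp_{2n}$ as in \eqref{ap}. If $2n>N_{\ul{a}}$, then no member of $\wt{\Pi}_\psi(\Sp_{2n})$ is cuspidal.
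\end{thm}

\begin{proof}
Let $\pi$ be a cuspidal member, and let $f$ be given by Theorem \ref{cusp} for a nonzero $\varphi\in\pi$. Its Jordan blocks have even sizes. Since $F$ has no real place, every quadratic form over $F$ in five or more variables is isotropic, by the Hasse--Minkowski theorem. So each size occurs at most four times.

Lemma \ref{flags}, with $j=1$, provides a place to which Proposition \ref{red} applies. The resulting $x$ lowers a flag with $a$ steps, so $x^a=0$, and hence $f^a=0$. As $a$ is odd, the blocks of $f$ have size at most $a-1$. Therefore
\[
2n\leq4\bigl(2+4+\dots+(a-1)\bigr)=a^2-1=N_{\ul{a}}.\qedhere
\]
\end{proof}

\subsection{The finer criteria}
For a partition $\ul{p}$, let $\ul{p}^t$ be its transpose, and let $\ul{p}^-$ be the result of lowering its last part by one. The symbol $\leq$ denotes the dominance order, and $\ul{p}_{\Sp}$ is the largest symplectic partition $\leq\ul{p}$ of the same integer. The Barbasch--Vogan dual of $\ul{p}_\psi$ is
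$$
\eta(\ul{p}_\psi)=((\ul{p}_\psi^t)^-)_{\Sp}
$$
(\cite[Lemma 3.3]{Ac03}). Consider the partitions, of arbitrary integers, whose parts are even and occur at most four times each. Following \cite{JL16b}, let $N^{(1)}_{\ul{a},\ul{b}}$ be the largest size of such a partition that is at most $\eta(\ul{p}_\psi)$ in the lexicographical order. Define $N^{(2)}_{\ul{a},\ul{b}}$ in the same way with the dominance order. Then $N^{(2)}_{\ul{a},\ul{b}}\leq N^{(1)}_{\ul{a},\ul{b}}$.

\begin{thm}[cf.\ Theorems 4.3 and 4.4, \cite{JL16b}]\label{refined}
Let $F$ be totally imaginary, and let $\psi$ be as in \eqref{ap}. If $2n>N^{(2)}_{\ul{a},\ul{b}}$, and in particular if $2n>N^{(1)}_{\ul{a},\ul{b}}$, then no member of $\wt{\Pi}_\psi(\Sp_{2n})$ is cuspidal.
\end{thm}

\begin{proof}
Let $\pi$ and $f$ be as in the previous proof, and let $\ul{p}$ be the Jordan type of $f$. It is a partition of $2n$ into even parts, each occurring at most four times. So it suffices to show that $\ul{p}\leq\eta(\ul{p}_\psi)$.

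Write $\ul{p}_\psi=[\beta_1\cdots\beta_a]$ in decreasing order. Put $D_k=\dim\ker f^k$, which is the sum of the first $k$ parts of $\ul{p}^t$. We claim that
\begin{equation}\label{ker}
D_k\geq\beta_1+\dots+\beta_k-1,\qquad1\leq k\leq a.
\end{equation}
Select $k$ largest parts of $\ul{p}_\psi$, breaking ties so that the marked parts among them are $c_1,\dots,c_s$, with $0\leq s\leq l$. Let $j$ be whichever of $s$ and $s+1$ is odd. Then $j\leq l$, and the selection separates no pair in \eqref{pairs}. Hence the flag $(W_i)$ of Lemma \ref{flags} has $k$ steps whose sum is at least $\beta_1+\dots+\beta_k-1$. Let $x$ be given by Proposition \ref{red} for this flag, and put $\rho(\nu,i)=\dim x^\nu\ol{W}_i$. Then
$$
\rho(\nu+1,i)\leq\rho(\nu,i-1),\qquad\rho(\nu,i)\leq\rho(\nu,i-1)+\dim W_i/W_{i-1}.
$$
Descend from $\rho(k,a)$ to $\rho(0,0)=0$, using the first inequality at the $k$ selected steps and the second at the others. This bounds the rank of $x^k$, which is $2n-D_k$, by the sum of the other steps. The claim follows.

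Let $\mu$ be the multiplicity of $\beta_1$ in $\ul{p}_\psi$. The ratio $D_k/k$ is non-increasing, so for $k<\mu$ we have
$$
D_k\geq\frac{k}{\mu}D_\mu\geq k\beta_1-\frac{k}{\mu},
$$
and hence $D_k\geq k\beta_1$. Together with \eqref{ker}, this says that $\ul{p}^t$ dominates the partition obtained from $\ul{p}_\psi$ by lowering $\beta_\mu$ by one. The transpose of that partition is $(\ul{p}_\psi^t)^-$. Transposition reverses the dominance order, so $\ul{p}\leq(\ul{p}_\psi^t)^-$. Since $\ul{p}$ is symplectic, $\ul{p}\leq\eta(\ul{p}_\psi)$.
\end{proof}

\subsection{Examples}
We end with two special cases that are singled out in \cite{JL16b}.

{\bf Example 1:}
Let $\tau$ be a self-dual cuspidal representation of $\GL_2(\BA)$ with central character $\omega_\tau$, of symplectic type if $n$ is even and of orthogonal type if $n$ is odd. The parameter $\psi=(\tau,n)\boxplus(\omega_\tau,1)$ has $a=3$ and $N_{\ul{a}}=8$. By Theorem \ref{main}, its packet has no cuspidal member when $F$ is totally imaginary and $n\geq5$. For even $n$, this is the shape of the parameter of an Ikeda lift.

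{\bf Example 2:}
The proof of \eqref{ker} is valid over every number field. A partition of $2n$ into even parts has at most $n$ parts, so the case $k=1$ gives $\beta_1-1\leq D_1\leq n$. Thus, for any $F$, a packet with some $b_i>n+1$ has no cuspidal member. This is \cite[Theorem 3.1]{JL16b} without its conjectural hypothesis. As Jiang and Liu remark, it also follows from the work of Kudla and Rallis (\cite{KR94}).

\end{document}
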